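\documentclass[11pt, twoside, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\la{\langle}
\def\ra{\rangle}
\def\cs{\mathcal S}
\def\cd{\mathcal D}
\def\cq{\mathcal Q}
\def\osc{\mathop\mathrm{osc}\nolimits}
\def\loc{\mathrm{loc}}
\def\BMO{\mathrm{BMO}}
\def\cbmo{\mathcal{BMO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Two-Weight Endpoint Characterizations for Commutators of
Calder\'on--Zygmund Operators
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 47B47; Secondary 42B20, 42B30, 42B35.
\endgraf {\it Key words and phrases}. Commutator, Bloom inequality, endpoint estimate,
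Muckenhoupt weight, weighted BMO, Hardy space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $T$ be a non-degenerate Calder\'on--Zygmund operator, $\mu,\lambda\in A_1(\rn)$
and $\nu=\mu/\lambda$. In this article, Bloom's two-weight commutator theorem is
extended to $p=1$: a function $b$ belongs to $\BMO_\nu(\rn)$ if and only if
$$\lambda(\{|[b,T]f|>t\})\ls\int_\rn\frac{|f|}{t}\log\Big(e+\frac{\nu|f|}{t}\Big)\mu\,dx.$$
This gives a positive answer to a question of Wen and Wu. More generally, for every
$\lambda\in A_\infty(\rn)$, every order of commutation and every Young function of
almost linear growth, the corresponding weak type inequality is shown to be equivalent
to a condition on single cubes; the two-weight weak type $(1,1)$ is included.
The symbols whose commutators map the Hardy space $H^1_\mu(\rn)$ into the Lorentz space
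$L^{1,q}_\lambda(\rn)$ are also determined, for all $q\in[1,\infty]$ and
$\mu,\lambda\in A_{1+\delta/n}(\rn)$, where $\delta$ is the regularity of the kernel.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

\hskip\parindent
Let $T$ be a Calder\'on--Zygmund operator on $\rn$ and $b$ a complex-valued function.
The commutator of $b$ and $T$, and its iterates, are
$$T_b^1f:=[b,T]f:=bTf-T(bf),\qquad T_b^m:=[b,T_b^{m-1}].$$
For $b\in L^m_\loc(\rn)$, the function $T_b^mf$ is defined whenever $f$ belongs to
$L^\infty_c(\rn)$, the space of bounded functions with compact support.

For $p\in(1,\infty)$, the weighted theory of these operators is governed by the theorem of
Bloom \cite{Bl}, a two-weight form of the theorem of Coifman et al.\ \cite{CRW}.
If $\mu,\lambda\in A_p(\rn)$ and $T$ is non-degenerate, then $[b,T]$ maps $L^p_\mu(\rn)$
into $L^p_\lambda(\rn)$ exactly when $b$ lies in the weighted BMO space attached to
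$(\mu/\lambda)^{1/p}$. Bloom treated the Hilbert transform. General operators and
iterated commutators are treated in \cite{HLW,LOR1,LOR2,Hy}.

At $p=1$, there are two lines of results for a single weight. P\'erez \cite{Pe} showed that
BMO commutators need not be of weak type $(1,1)$ and satisfy a weak $L\log L$ inequality
instead; see \cite{PP,LOR1} for weighted forms and \cite{Ac,WW} for the converse.
On the Hardy space, $[b,T]$ maps $H^1(\rn)$ into $L^{1,\infty}(\rn)$ for $b\in\BMO(\rn)$
(see \cite{Ky}), but for the Hilbert transform only constant BMO symbols give a bound into
$L^1$ (see \cite{HST}). Liang et al.\ \cite{LKY} found that a weight $w$ which decays at infinity
changes the latter conclusion. They identified the subspace $\cbmo_w(\rn)$ of $\BMO(\rn)$
whose commutators map $H^1_w(\rn)$ into $L^1_w(\rn)$.

Recently, Wen and Wu \cite[Question 3]{WW} asked whether Bloom's theorem has an endpoint
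version, and whether such a version characterizes weighted BMO. They showed that the
obvious candidate,
\begin{equation}\label{naive}
\lambda(\{|[b,H]f|>t\})\le C\int_{\mathbb R}\frac{|f|}{t}\log\Big(e+\frac{|f|}{t}\Big)\mu\,dx,
\end{equation}
is false for the Hilbert transform $H$, even with $\mu,\lambda\in A_1(\mathbb R)$ and $b$ in the
weighted BMO space attached to $\mu/\lambda$.

The aim of this article is to show that the endpoint version does exist, and to characterize
the two-weight estimates along both of the above lines. We begin with the definitions.
Cubes have sides parallel to the axes. For a cube $Q$ and a weight $w$, let
$$\la g\ra_Q:=\frac1{|Q|}\int_Qg\,dx,\qquad
\la g\ra_{w,Q}:=\frac1{w(Q)}\int_Qgw\,dx,$$
and write $b_Q:=\la b\ra_Q$ and $\osc(b,Q):=\la|b-b_Q|\ra_Q$. We have $w\in A_1(\rn)$ if
$\la w\ra_Q\le Cw$ almost everywhere on each cube $Q$. For $p\in(1,\infty)$, we have
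$w\in A_p(\rn)$ if $\sup_Q\la w\ra_Q\la w^{1-p'}\ra_Q^{p-1}<\infty$. The union of these
classes is $A_\infty(\rn)$. The space $\BMO_\nu(\rn)$ is defined by
$$\|b\|_{\BMO_\nu(\rn)}:=\sup_Q\frac1{\nu(Q)}\int_Q|b-b_Q|\,dx<\infty.$$

Let $\delta\in(0,1]$. A {\it $\delta$-Calder\'on--Zygmund operator} is a bounded linear
operator $T$ on $L^2(\rn)$ which is represented, off the support of a compactly supported
$f$, by $Tf(x)=\int K(x,y)f(y)\,dy$, where $|K(x,y)|\le C|x-y|^{-n}$ and
$$|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le C\frac{|y-z|^\delta}{|x-y|^{n+\delta}}
\quad\text{if }|x-y|>2|y-z|.$$
Following \cite{Hy}, $T$ is {\it non-degenerate} if there is $c>0$ such that, for all
$y\in\rn$ and $r>0$, some $x$ with $|x-y|\ge r$ satisfies $|K(x,y)|\ge cr^{-n}$.
Each Riesz transform has this property.

The first result is Bloom's theorem at $p=1$. Put $\Phi_\alpha(t):=t[\log(e+t)]^\alpha$ for
$\alpha\ge0$.

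\begin{theorem}\label{t-bloom}
Let $m\in\mathbb N$, $\mu,\lambda\in A_1(\rn)$, $\nu:=(\mu/\lambda)^{1/m}$ and
$b\in L^m_\loc(\rn)$. Let $T$ be a non-degenerate $\delta$-Calder\'on--Zygmund operator.
Then the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] there is a constant $N$ such that, for all $f\in L^\infty_c(\rn)$ and $t>0$,
$$\lambda(\{|T_b^mf|>t\})\le\int_\rn\Phi_m\Big(\frac{N\nu^m|f|}{t}\Big)\lambda\,dx;$$
\item[{\rm(ii)}] $b\in\BMO_\nu(\rn)$.
\end{enumerate}
The least $N$ is comparable to $\|b\|^m_{\BMO_\nu(\rn)}$, and {\rm(ii)} implies {\rm(i)}
without the non-degeneracy.
\end{theorem}

\begin{remark}
For $\mu=\lambda$, (i) is the inequality of P\'erez. For $m=1$, (i) differs from
\eqref{naive} by the factor $\nu$ inside the logarithm, and implies \eqref{naive} when $\nu$
is bounded. The factor is suggested by scaling. Multiplying both $\mu$ and $b$ by a constant
preserves $\|b\|_{\BMO_\nu(\rn)}$ and preserves (i), but it does not preserve \eqref{naive}.
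\end{remark}

Theorem \ref{t-bloom} is one case of a characterization in which $\lambda$ is any
$A_\infty(\rn)$ weight and the Young function is allowed to vary. We call a convex function
$\Phi:[0,\infty)\to[0,\infty)$ {\it almost linear} if $\Phi(0)=0$, $\Phi(1)>0$ and, for each
$\varepsilon>0$,
\begin{equation}\label{al}
\Phi(st)\le C_\varepsilon s^{1+\varepsilon}\Phi(t)\qquad\text{for all }s\ge1\text{ and }t\ge0.
\end{equation}
Every $\Phi_\alpha$ is almost linear. With $\lambda$ fixed, define the local norm and its dual by
\begin{align*}
\|h\|_{\Phi,Q}&:=\inf\{s>0:\ \la\Phi(|h|/s)\ra_{\lambda,Q}\le1\},\\
\|g\|^*_{\Phi,Q}&:=\sup\{\la|gh|\ra_{\lambda,Q}:\ \|h\|_{\Phi,Q}\le1\}.
\end{align*}
For $\Phi=\Phi_0$, the dual norm is that of $L^\infty(Q)$. For $\Phi=\Phi_\alpha$ with
$\alpha>0$, it is equivalent to the normalized $\exp L^{1/\alpha}$ norm on $Q$.

\begin{definition}\label{d-b}
For $m\in\mathbb N$, weights $\mu,\lambda$ and $b\in L^m_\loc(\rn)$, let
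$$[b]_{m,\Phi}:=\sup_Q\ \la\lambda\ra_Q\,\Big\|\frac{|b-b_Q|^m}{\mu}\Big\|^*_{\Phi,Q}.$$
\end{definition}

The main result is as follows.

\begin{theorem}\label{t-main}
Let $m\in\mathbb N$, let $\Phi$ be almost linear and let $\mu,\lambda\in A_\infty(\rn)$ satisfy
\begin{equation}\label{H}
\sup_Q\ \la\mu\ra_Q\,\|1/\mu\|^*_{\Phi,Q}<\infty.
\end{equation}
Let $b\in L^m_\loc(\rn)$ and let $T$ be a non-degenerate $\delta$-Calder\'on--Zygmund
operator. Then the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] there is a constant $N$ such that, for all $f\in L^\infty_c(\rn)$ and $t>0$,
\begin{equation}\label{E}
\lambda(\{|T_b^mf|>t\})\le\int_\rn\Phi\Big(\frac Nt\,\frac\mu\lambda\,|f|\Big)\lambda\,dx;
\end{equation}
\item[{\rm(ii)}] $[b]_{m,\Phi}<\infty$.
\end{enumerate}
The least $N$ is comparable to $[b]_{m,\Phi}$, and {\rm(ii)} implies {\rm(i)} without the
non-degeneracy.
\end{theorem}

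\begin{remark}\label{r-main}
(i) Since $\|1\|^*_{\Phi,Q}\le\Phi^{-1}(1)$ by the Jensen inequality, \eqref{H} holds for all
$\mu\in A_1(\rn)$, all $\lambda\in A_\infty(\rn)$ and all $\Phi$. We do not treat weights
$\mu$ which fail \eqref{H}.

(ii) Take $\Phi(t)=t$, $\mu\in A_1(\rn)$ and $\lambda\in A_\infty(\rn)$. Then $T^m_b$ is bounded
from $L^1_\mu(\rn)$ into $L^{1,\infty}_\lambda(\rn)$ if and only if, for all cubes $Q$,
$$\la\lambda\ra_Q\,|b(x)-b_Q|^m\le C\mu(x)\qquad\text{for almost every }x\in Q.$$
This allows unbounded symbols even when $\mu=\lambda$. For instance, it holds for every $m$
when $b(x)=\log|x|$ and $\mu(x)=\lambda(x)=|x|^{-a}$ with $a\in(0,n)$.

(iii) For $\mu=\lambda=1$ and $\Phi=\Phi_\alpha$ with $0<\alpha\le m$, the implication
from (ii) to (i) is contained in the work of P\'erez and Trujillo-Gonz\'alez \cite{PT}.
\end{remark}

We turn to Hardy spaces. Fix a Schwartz function $\phi$ with non-zero integral and let
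$\phi_t:=t^{-n}\phi(\cdot/t)$. As in \cite{GC}, the space $H^1_\mu(\rn)$ is normed by
$\|\sup_{t>0}|f*\phi_t|\|_{L^1_\mu(\rn)}$. For $q\in[1,\infty]$, the Lorentz space
$L^{1,q}_\lambda(\rn)$ is given the quasi-norm
$$\|F\|_{L^{1,q}_\lambda(\rn)}:=
\big\|\{2^j\lambda(\{|F|>2^j\})\}_{j\in\mathbb Z}\big\|_{\ell^q},$$
so that $L^{1,1}_\lambda(\rn)=L^1_\lambda(\rn)$. For $\mu\in A_{1+1/n}(\rn)$, the continuous
compactly supported functions with integral zero are dense in $H^1_\mu(\rn)$. Boundedness on
$H^1_\mu(\rn)$ always means a norm estimate on these functions.

\begin{definition}\label{d-h}
Let $q\in[1,\infty]$ and
$\rho_q(Q):=\|\{\la\lambda\ra_{2^kQ}\}_{k=0}^\infty\|_{\ell^q}$.
The space $\cbmo^q_{\mu,\lambda}(\rn)$ consists of all $b\in L^1_\loc(\rn)$ with
$$\|b\|_{\cbmo^q_{\mu,\lambda}(\rn)}:=\sup_Q\frac{\rho_q(Q)}{\mu(Q)}\int_Q|b-b_Q|\,dx<\infty.$$
Here $\infty\cdot0:=0$, so the space reduces to the constants when $\rho_q\equiv\infty$.
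\end{definition}

\begin{theorem}\label{t-hardy}
Let $\delta\in(0,1]$, $\mu,\lambda\in A_{1+\delta/n}(\rn)$, $q\in[1,\infty]$ and
$b\in L^1_\loc(\rn)$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $[b,T]$ maps $H^1_\mu(\rn)$ boundedly into $L^{1,q}_\lambda(\rn)$ for each
$\delta$-Calder\'on--Zygmund operator $T$;
\item[{\rm(ii)}] $b\in\cbmo^q_{\mu,\lambda}(\rn)$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) If $\mu=\lambda=w$ and $q=1$, then $\rho_1(Q)$ is comparable to
$\int_{\rn\setminus2Q}w(x)|x-x_Q|^{-n}\,dx$, where $x_Q$ is the center of $Q$.
We thus recover the main theorem of \cite{LKY}, without assuming beforehand that
$b\in\BMO(\rn)$.

(ii) If $\mu,\lambda\in A_1(\rn)$, then $\rho_\infty(Q)\sim\la\lambda\ra_Q$, and \eqref{nu}
below gives $\cbmo^\infty_{\mu,\lambda}(\rn)=\BMO_{\mu/\lambda}(\rn)$. Hence Bloom's space is
also characterized by boundedness from $H^1_\mu(\rn)$ into $L^{1,\infty}_\lambda(\rn)$.

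(iii) An arbitrary single non-degenerate operator is not enough in Theorem \ref{t-hardy}(i).
Indeed, for $n=1$ and $b(x)=x$, the commutator $[b,H]$ vanishes on functions with integral zero.
\end{remark}

The upper bounds start from the sparse domination theorems of \cite{Le,LOR1,IR}. We sort the
sparse cubes by the size of a local norm, as in \cite{DLR}. The sum over the sizes converges
because $\mu/\lambda$ satisfies a reverse H\"older inequality with respect to $\lambda$.
A gain of this kind also underlies the mixed weak type inequalities of \cite{CMP,CR}.
The lower bound in Theorem \ref{t-main} uses separated cubes, as in \cite{LOR2,Hy,WW},
but it has to be carried out for an arbitrary test function, since the condition to be
recovered is a dual Orlicz norm.

We end with some notation. We write $A\ls B$ if $A\le CB$, where $C$ may depend on
$n$, $m$, $q$, $\delta$, $\Phi$, $T$ and the weights, but not on $b$, $f$, $t$ or the cubes.
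The relation $A\sim B$ means $A\ls B\ls A$. The side length of $Q$ is $\ell(Q)$, the indicator
of $E$ is $\chi_E$, and $p'$ is the exponent conjugate to $p$. Throughout,
$$v:=\frac\mu\lambda\qquad\text{and}\qquad
\kappa_Q:=\frac{\mu(Q)}{\lambda(Q)}=\la v\ra_{\lambda,Q}.$$

\section{Proofs of Theorems \ref{t-bloom}, \ref{t-main} and \ref{t-hardy}}\label{s2}

\hskip\parindent
We use repeatedly that, for $w\in A_\infty(\rn)$, there is $\eta\in(0,1)$ such that
\begin{equation}\label{ainf}
\Big(\frac{|E|}{|Q|}\Big)^{1/\eta}\ls\frac{w(E)}{w(Q)}\ls\Big(\frac{|E|}{|Q|}\Big)^{\eta}
\qquad\text{for all cubes }Q\text{ and measurable }E\subset Q.
\end{equation}
A family $\cs$ of cubes is {\it sparse} if there are pairwise disjoint sets $E_Q\subset Q$,
$Q\in\cs$, with $|E_Q|\ge c|Q|$. In what follows $c$ depends only on $n$. By \eqref{ainf}, we then
have $w(Q)\ls w(E_Q)$. Given a dyadic lattice, or the dyadic subcubes of a fixed cube, we write
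$M_\lambda$ for the associated maximal operator with respect to $\lambda\,dx$. It is bounded on
$L^p_\lambda$ for all $p>1$.

The proofs need several lemmas. Part (i) of the first one is from \cite{Le}. Part (ii) is from
\cite{LOR1} for $m=1$ and from \cite{IR} in general; the proofs there apply to
complex-valued $b$.

\begin{lemma}\label{l-sparse}
Let $T$ be a $\delta$-Calder\'on--Zygmund operator. In each of the following statements,
$\cs_1,\dots,\cs_{3^n}$ are suitable sparse families, each contained in a dyadic lattice, and
the estimate holds almost everywhere.
\begin{enumerate}
\item[{\rm(i)}] If $g\in L^1(\rn)$ has compact support, then
$|Tg|\ls\sum_i\sum_{Q\in\cs_i}\la|g|\ra_Q\chi_Q$.
\item[{\rm(ii)}] If $b\in L^m_\loc(\rn)$ and $f\in L^\infty_c(\rn)$, then
$$|T_b^mf|\ls\sum_i\sum_{Q\in\cs_i}\sum_{k=0}^m|b-b_Q|^{m-k}\la|b-b_Q|^k|f|\ra_Q\chi_Q.$$
\end{enumerate}
\end{lemma}

The next lemma is standard; see \cite{LOR1}.

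\begin{lemma}\label{l-osc}
For each cube $Q$ and $b\in L^1(Q)$, there is a sparse family $\cs(Q)$ of dyadic subcubes of $Q$
such that
$$|b-b_Q|\le2^{n+1}\sum_{P\in\cs(Q)}\osc(b,P)\chi_P\quad\text{almost everywhere on }Q$$
and $|\{\sum_{P\in\cs(Q)}\chi_P>k\}|\le2^{-k}|Q|$ for all integers $k\ge0$.
\end{lemma}

\begin{proof}
Select the maximal dyadic $P\subset Q$ with $\la|b-b_Q|\ra_P>2\osc(b,Q)$. These cubes have total
measure at most $|Q|/2$ and satisfy $|b_P-b_Q|\le2^{n+1}\osc(b,Q)$. Outside them,
$|b-b_Q|\le2\osc(b,Q)$ almost everywhere. Repeat the selection in each $P$, and let $\cs(Q)$
consist of $Q$ and all the selected cubes.
\end{proof}

\begin{lemma}\label{l-rh}
Let $\mu,\lambda\in A_\infty(\rn)$. There is $p\in(1,2]$ such that, for every cube $Q$,
\begin{equation}\label{rh1}
\la v^p\ra_{\lambda,Q}\ls\kappa_Q^p.
\end{equation}
Moreover, if $\osc(b,P)^m\le\beta\kappa_P$ for all cubes $P$, then
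\begin{equation}\label{rh2}
\la|b-b_Q|^{mp}\ra_{\lambda,Q}\ls(\beta\kappa_Q)^p.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ainf}, there is $\theta\in(0,1)$ such that
$\mu(E)/\mu(Q)\ls[\lambda(E)/\lambda(Q)]^\theta$ for $E\subset Q$. For $x\in Q$, let $V(x)$ be the
supremum of $\kappa_P$ over the dyadic subcubes $P$ of $Q$ containing $x$. For $s\ge1$, the set
$E:=\{V>s\kappa_Q\}$ is a disjoint union of cubes $P$ with $\mu(P)>s\kappa_Q\lambda(P)$. Therefore
$$s\,\frac{\lambda(E)}{\lambda(Q)}\le\frac{\mu(E)}{\mu(Q)}
\ls\Big[\frac{\lambda(E)}{\lambda(Q)}\Big]^\theta,$$
which gives $\lambda(E)\ls s^{-1/(1-\theta)}\lambda(Q)$. Fix $p\in(1,2]$ with $p<1/(1-\theta)$.
Then $\la V^p\ra_{\lambda,Q}\ls\kappa_Q^p$, and \eqref{rh1} follows because $v\le V$ almost
everywhere.

Let $h\ge0$ be supported in $Q$ and have norm one in $L^{(mp)'}_\lambda$. By Lemma \ref{l-osc},
\begin{align*}
\int_Q|b-b_Q|h\lambda\,dx
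&\ls\beta^{1/m}\sum_{P\in\cs(Q)}\kappa_P^{1/m}\la h\ra_{\lambda,P}\lambda(E_P)\\
&\le\beta^{1/m}\int_QV^{1/m}(M_\lambda h)\lambda\,dx
\ls\beta^{1/m}\Big(\int_QV^p\lambda\,dx\Big)^{1/(mp)}.
\end{align*}
By duality, this proves \eqref{rh2}.
\end{proof}

\begin{lemma}\label{l-sum}
Let $\lambda\in A_\infty(\rn)$ and $1\le r<p<\infty$, and let $\cs$ be a sparse family in a dyadic
lattice. For $Q\in\cs$, let $N_Q\in[0,\infty)$, and let $g_Q\ge0$ vanish outside $Q$ and satisfy
$\la g_Q^p\ra_{\lambda,Q}\le1$. Let $\Omega(s)$ be the union of the cubes $Q\in\cs$ with $N_Q>s$.
Then, for all $t>0$,
$$\lambda\Big(\Big\{\sum_{Q\in\cs}N_Qg_Q>t\Big\}\Big)
\ls\sum_{k=0}^\infty2^{-kr}\lambda(\Omega(2^{-k}t)).$$
\end{lemma}

\begin{proof}
We may take $t=1$. Fix $s\in(r,p)$. For $k\ge1$, let
$\cs^k:=\{Q\in\cs:\ 2^{-k}<N_Q\le2^{1-k}\}$ and $G_k:=\sum_{Q\in\cs^k}g_Q$.
If $h\ge0$ has norm one in $L^{s'}_\lambda(\rn)$, then
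\begin{align*}
\int_\rn G_kh\lambda\,dx&\le\sum_{Q\in\cs^k}\lambda(Q)\la h^{p'}\ra_{\lambda,Q}^{1/p'}\\
&\ls\int_{\Omega(2^{-k})}[M_\lambda(h^{p'})]^{1/p'}\lambda\,dx
\ls\lambda(\Omega(2^{-k}))^{1/s},
\end{align*}
where the last step uses $s'>p'$. Thus
$\|G_k\|_{L^s_\lambda(\rn)}\ls\lambda(\Omega(2^{-k}))^{1/s}$. Outside $\Omega(1)$, we have
$\sum_QN_Qg_Q\le2\sum_{k\ge1}2^{-k}G_k$. By the Chebyshev inequality, the measure to be
estimated is therefore at most
$$\lambda(\Omega(1))+C\Big[\sum_{k=1}^\infty2^{-k}\lambda(\Omega(2^{-k}))^{1/s}\Big]^s.$$
Since $r<s$, the H\"older inequality for the series finishes the proof.
\end{proof}

The following lemma is the source of the lower bound in Theorem \ref{t-main}.

\begin{lemma}\label{l-low}
Let $T$ be a non-degenerate $\delta$-Calder\'on--Zygmund operator and $b\in L^m_\loc(\rn)$.
For every cube $Q$ and every bounded $f\ge0$ supported in $Q$, there are a function $\sigma$ with
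$|\sigma|=1$ and a set $F\subset CQ$ with $|F|\gs|Q|$ such that
$$|T_b^m(\sigma f)(x)|\gs\inf_{z\in\mathbb C}\la|b-z|^mf\ra_Q
\qquad\text{for almost every }x\in F.$$
\end{lemma}

\begin{proof}
Let $A$ be a large constant, to be chosen, and let $y_0$ be the center of $Q$. By the
non-degeneracy and the size condition, there is $x_0$ with $|x_0-y_0|\sim A\ell(Q)$ and
$|K(x_0,y_0)|\sim[A\ell(Q)]^{-n}$. Let $\widetilde Q$ be the translate of $Q$ centered at $x_0$.
It is disjoint from $Q$, and
\begin{equation}\label{kern}
|K(x,y)-K(x_0,y_0)|\le CA^{-\delta}|K(x_0,y_0)|\qquad\text{for }x\in\widetilde Q,\ y\in Q,
\end{equation}
with $C$ independent of $A$.

We may assume $\int f\,dy=1$. Define
$$W(z):=\int|z-b(y)|^mf(y)\,dy,\qquad I_\sigma(z):=\int[z-b(y)]^m\sigma(y)f(y)\,dy.$$
Let $z_0$ minimize $W$ and put $\varrho:=W(z_0)^{1/m}$. There is nothing to prove if $\varrho=0$.
Otherwise, we claim that there are $\sigma$ and $F\subset\widetilde Q$, with $|F|\ge c_m|Q|$, such that
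\begin{equation}\label{claim}
|I_\sigma(b(x))|\ge\tfrac13W(b(x))\qquad\text{for }x\in F.
\end{equation}
Define $R$ by $(1+1/R)^m=3/2$. We shall use the Minkowski inequality and the bound
$|(u+u')^m-u^m|\le(|u|+|u'|)^m-|u|^m$.

Suppose first that $|b-z_0|>R\varrho$ on a set $F\subset\widetilde Q$ with $|F|\ge|Q|/2$.
Take $\sigma=1$. For $z=b(x)$ with $x\in F$,
$$|I_\sigma(z)-(z-z_0)^m|\le(|z-z_0|+\varrho)^m-|z-z_0|^m\le\tfrac12|z-z_0|^m$$
and $W(z)\le(|z-z_0|+\varrho)^m\le\frac32|z-z_0|^m$. This gives \eqref{claim}.

In the remaining case, $|b-z_0|\le R\varrho$ on at least half of $\widetilde Q$. The disc
$\{|z-z_0|\le R\varrho\}$ can be covered by discs of radius $\varrho/R$ whose number depends only on
$m$. Hence there are $z_1\in\mathbb C$ and $F\subset\widetilde Q$, with $|F|\ge c_m|Q|$, such that
$|b-z_1|\le\varrho/R$ on $F$. Choose $\sigma$ so that $(z_1-b)^m\sigma=|z_1-b|^m$. Then
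$I_\sigma(z_1)=W(z_1)\ge\varrho^m$. For $z=b(x)$ with $x\in F$, it follows that
$$|I_\sigma(z)-W(z_1)|\le[W(z_1)^{1/m}+\varrho/R]^m-W(z_1)\le\tfrac12W(z_1)$$
and $W(z)\le\frac32W(z_1)$. This again gives \eqref{claim}.

For almost every $x\in\widetilde Q$,
$$T_b^m(\sigma f)(x)=\int[b(x)-b(y)]^mK(x,y)\sigma(y)f(y)\,dy.$$
By \eqref{kern} and \eqref{claim}, on $F$ the modulus of this integral is at least
$$(\tfrac13-CA^{-\delta})|K(x_0,y_0)|\,W(b(x)).$$
It remains to fix $A$ with $CA^{-\delta}\le1/6$.
\end{proof}

The last two lemmas are needed for Theorem \ref{t-hardy}.

\begin{lemma}\label{l-lor}
Let $\lambda\in A_\infty(\rn)$, $q\in[1,\infty]$ and let $T$ be a
$\delta$-Calder\'on--Zygmund operator. Let $g\in L^1(\rn)$ have compact support, and suppose that
$|g|\le\sum_l\gamma_l\chi_{P_l}$ for countably many cubes $P_l$ and numbers $\gamma_l\ge0$. Then
$$\|Tg\|_{L^{1,q}_\lambda(\rn)}\ls\sum_l\gamma_l|P_l|\rho_q(P_l).$$
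\end{lemma}

\begin{proof}
By Lemma \ref{l-sparse}(i), it suffices to estimate $G:=\sum_{Q\in\cs}\la|g|\ra_Q\chi_Q$, where $\cs$
is sparse in a dyadic lattice $\cd$. For $j\in\mathbb Z$, let $\cq_j$ be the family of maximal cubes
$Q\in\cd$ with $\la|g|\ra_Q>2^j$, and let $d_j:=2^j\sum_{Q\in\cq_j}\lambda(Q)$.
Lemma \ref{l-sum}, with $g_Q=\chi_Q$, $r=2$ and $p=3$, gives
$$2^j\lambda(\{G>2^j\})\ls\sum_{k=0}^\infty2^{-k}d_{j-k}.$$
Hence $\|G\|_{L^{1,q}_\lambda(\rn)}\ls\|\{d_j\}\|_{\ell^q}$. Furthermore,
$$d_j\le\sum_{Q\in\cq_j}\la\lambda\ra_Q\int_Q|g|\,dx
\le\sum_l\gamma_l\sum_{Q\in\cq_j}\la\lambda\ra_Q|Q\cap P_l|.$$
By the triangle inequality in $\ell^q$, it is enough to show that, for each cube $P$,
\begin{equation}\label{oneP}
\Big\|\Big\{\sum_{Q\in\cq_j}\la\lambda\ra_Q|Q\cap P|\Big\}_j\Big\|_{\ell^q}\ls|P|\rho_q(P).
\end{equation}

By maximality, $2^j<\la|g|\ra_Q\le2^{j+n}$ for $Q\in\cq_j$. This has two consequences. First, a cube
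belongs to at most $n$ of the families $\cq_j$. Second, for $Q\in\cq_j$ and $i\ge0$, the cubes of
$\cq_{j+i}$ contained in $Q$ have total measure at most $2^{n-i}|Q|$, so that \eqref{ainf} yields
\begin{equation}\label{pack}
\sum_{i=0}^\infty\ \sum_{Q'\in\cq_{j+i},\,Q'\subset Q}\lambda(Q')\ls\lambda(Q).
\end{equation}

Consider the cubes $Q$ in \eqref{oneP} which meet $P$ and have $\ell(Q)\le\ell(P)$. They lie in $3P$.
Apply \eqref{pack} to each maximal one among them, with the least $j$ for which it belongs to $\cq_j$.
This shows that their contribution has $\ell^1$ norm at most a constant times
$\lambda(3P)\ls|P|\la\lambda\ra_P$.

Each $\cq_j$ consists of disjoint cubes, so at most $3^n$ of its members meet $P$ and have
$\ell(Q)>\ell(P)$. Their contribution therefore has $\ell^q$ norm at most a constant times
$$|P|\,\big\|\{\la\lambda\ra_Q:\ Q\in\cd,\ Q\cap P\ne\emptyset,\ \ell(Q)>\ell(P)\}\big\|_{\ell^q}
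\ls|P|\rho_q(P).$$
This proves \eqref{oneP} and the lemma.
\end{proof}

A {\it $\mu$-atom} on a cube $Q$ is a function $a$ with $|a|\le\chi_Q/\mu(Q)$ and $\int a\,dx=0$.
The following is a special case of the atomic decomposition and of the finite atomic
decomposition theorem of Bownik et al.\ \cite[Theorem 6.2]{BLYZ}.

\begin{lemma}\label{l-atom}
Let $\mu\in A_{1+1/n}(\rn)$. The $\mu$-atoms form a bounded subset of $H^1_\mu(\rn)$. Every
continuous compactly supported $f$ with integral zero is a finite sum $\sum_jc_ja_j$, where the
$a_j$ are $\mu$-atoms and $\sum_j|c_j|\ls\|f\|_{H^1_\mu(\rn)}$.
\end{lemma}

We can now prove the theorems, beginning with the general one.

\begin{proof}[\bf Proof of Theorem \ref{t-main}]
For any function $u\ge0$, we have
$\la u|f|\ra_Q=\la\lambda\ra_Q\la(u/\mu)v|f|\ra_{\lambda,Q}$. Thus, by monotone convergence,
$\beta:=[b]_{m,\Phi}$ is the least constant such that
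\begin{equation}\label{test1}
\la|b-b_Q|^m|f|\ra_Q\le\beta\|vf\|_{\Phi,Q}\qquad\text{for all cubes }Q\text{ and bounded }f.
\end{equation}
In the same way, \eqref{H} says that
\begin{equation}\label{test2}
\kappa_Q\la|f|\ra_Q\ls\|vf\|_{\Phi,Q}.
\end{equation}
Let $p$ be as in Lemma \ref{l-rh}. By \eqref{al}, we have $\Phi(t)\ls1+t^p$. Hence \eqref{rh1} and
the convexity of $\Phi$ give
\begin{equation}\label{test3}
\|v\|_{\Phi,Q}\ls\kappa_Q.
\end{equation}

We first show that (ii) implies (i). If $\beta=0$, then $b$ is constant, so let
$\beta\in(0,\infty)$. Taking $f=1$ in \eqref{test1} and using \eqref{test3}, we find that
\begin{equation}\label{oscb}
\osc(b,P)^m\le\la|b-b_P|^m\ra_P\ls\beta\kappa_P\qquad\text{for all cubes }P.
\end{equation}
Let $f\in L^\infty_c(\rn)$ and set
$$N_Q:=\|vf\|_{\Phi,Q},\qquad
g_Q:=c\Big(1+\frac{|b-b_Q|^m}{\beta\kappa_Q}\Big)\chi_Q.$$
By \eqref{oscb} and \eqref{rh2}, we can choose $c\gs1$ so that $\la g_Q^p\ra_{\lambda,Q}\le1$ for
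all $Q$. Since $s^{m-k}t^k\le s^m+t^m$ for $s,t\ge0$, Lemma \ref{l-sparse}(ii), \eqref{test1} and
\eqref{test2} imply that
\begin{align*}
|T_b^mf|&\ls\sum_i\sum_{Q\in\cs_i}\big[\la|b-b_Q|^m|f|\ra_Q+|b-b_Q|^m\la|f|\ra_Q\big]\chi_Q\\
&\ls\beta\sum_i\sum_{Q\in\cs_i}N_Qg_Q.
\end{align*}

Fix $i$, and choose $r$ and $\varepsilon$ with $1<1+\varepsilon<r<p$. If $N_Q>s$, then
$\lambda(Q)\le\int_Q\Phi(v|f|/s)\lambda\,dx$. Sum this over the maximal members of any finite family
of such cubes in $\cs_i$, and use \eqref{al}. In the notation of Lemma \ref{l-sum}, we obtain
$$\lambda(\Omega(2^{-k}t))\le\int_\rn\Phi\Big(\frac{2^kv|f|}t\Big)\lambda\,dx
\ls2^{k(1+\varepsilon)}\int_\rn\Phi\Big(\frac{v|f|}t\Big)\lambda\,dx.$$
As $1+\varepsilon<r$, Lemma \ref{l-sum} yields
$$\lambda(\{|T_b^mf|>C\beta t\})\le C\int_\rn\Phi\Big(\frac{v|f|}t\Big)\lambda\,dx.$$
By convexity, $C\Phi(s)\le\Phi(Cs)$ for $C\ge1$. Thus \eqref{E} holds with $N\ls\beta$.

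We now show that (i) implies (ii). Assume \eqref{E} with some $N>0$. Let $Q$ be a cube and let
$f\ge0$ be bounded and supported in $Q$. Take $\sigma$ and $F$ from Lemma \ref{l-low}. By
\eqref{ainf}, $\lambda(F)\ge c_1\lambda(Q)$ with a constant $c_1\in(0,1)$. If
$|T_b^m(\sigma f)|>t$ almost everywhere on $F$, then \eqref{E} gives
$\la\Phi(Nvf/t)\ra_{\lambda,Q}\ge c_1$. By convexity, this forces
$t\le N\|vf\|_{\Phi,Q}/c_1$. Consequently,
\begin{equation}\label{infz}
\inf_{z\in\mathbb C}\la|b-z|^mf\ra_Q\ls N\|vf\|_{\Phi,Q}.
\end{equation}

It remains to replace $z$, which depends on $f$, by $b_Q$. Assume that $\|vf\|_{\Phi,Q}\le1$ and apply
\eqref{infz} to $f+\chi_Q/\kappa_Q$. In view of \eqref{test3}, there is one $z\in\mathbb C$ for which
$$\la|b-z|^mf\ra_Q\ls N\qquad\text{and}\qquad\la|b-z|^m\ra_Q\ls N\kappa_Q.$$
The second estimate gives $|z-b_Q|^m\ls N\kappa_Q$. By the first estimate and \eqref{test2},
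$$\la|b-b_Q|^mf\ra_Q\ls\la|b-z|^mf\ra_Q+N\kappa_Q\la f\ra_Q\ls N.$$
Hence \eqref{test1} holds with $\beta\ls N$, and Theorem \ref{t-main} is proved.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-bloom}]
By Remark \ref{r-main}(i), Theorem \ref{t-main} applies with $\Phi=\Phi_m$. As $\nu^m=v$, we only need
to show that $[b]_{m,\Phi_m}\sim\|b\|^m_{\BMO_\nu(\rn)}$.

For every cube $P$, the $A_1$ condition for $\lambda$ gives
$\la\nu\ra_P\ls\la\mu^{1/m}\ra_P\la\lambda\ra_P^{-1/m}$, and the one for $\mu$ gives
$\la\nu\ra_P\gs\la\mu\ra_P^{1/m}\la\lambda^{-1/m}\ra_P$. By the Jensen inequality,
\begin{equation}\label{nu}
\la\nu\ra_P\sim\kappa_P^{1/m}.
\end{equation}
Together with \eqref{oscb}, this shows that $\|b\|^m_{\BMO_\nu(\rn)}\ls[b]_{m,\Phi_m}$.

Conversely, let $\|b\|_{\BMO_\nu(\rn)}=1$ and fix $Q$. For $P\subset Q$, the two $A_1$ conditions give
$\kappa_P\ls\mu(x)/\la\lambda\ra_Q$ for almost every $x\in P$. By Lemma \ref{l-osc} and \eqref{nu},
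$$\la\lambda\ra_Q\frac{|b-b_Q|^m}{\mu}\ls U^m\quad\text{on }Q,
\qquad\text{where }U:=\sum_{P\in\cs(Q)}\chi_P.$$
By Lemma \ref{l-osc} and \eqref{ainf}, $\la e^{\gamma U}\ra_{\lambda,Q}\ls1$ for some $\gamma>0$
depending only on $\lambda$. Distinguishing the cases $h\ge e^{\gamma u/2}$ and $h<e^{\gamma u/2}$, we see that
$u^mh\ls\Phi_m(h)+e^{\gamma u}$ for all $u,h\ge0$. Therefore $\|U^m\|^*_{\Phi_m,Q}\ls1$, and so
$[b]_{m,\Phi_m}\ls1$. This proves Theorem \ref{t-bloom}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-hardy}]
We first show that (ii) implies (i). We may assume that
$\|b\|_{\cbmo^q_{\mu,\lambda}(\rn)}=1$. Since $\rho_q(P)\ge\la\lambda\ra_P$, we then have
$\osc(b,P)\le\kappa_P$ for all cubes $P$. Write $f=\sum_jc_ja_j$ as in Lemma \ref{l-atom}, where
$a_j$ is a $\mu$-atom on $Q_j$. Then
\begin{equation}\label{split}
[b,T]f=\sum_jc_j(b-b_{Q_j})Ta_j-Tg,\qquad g:=\sum_jc_j(b-b_{Q_j})a_j.
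\end{equation}
By Lemma \ref{l-osc},
$$|g|\ls\sum_j\frac{|c_j|}{\mu(Q_j)}\sum_{P\in\cs(Q_j)}\osc(b,P)\chi_P.$$
Now $\osc(b,P)|P|\rho_q(P)\le\mu(P)$, and $\sum_{P\in\cs(Q_j)}\mu(P)\ls\mu(Q_j)$ by sparseness.
Hence Lemma \ref{l-lor} gives $\|Tg\|_{L^{1,q}_\lambda(\rn)}\ls\sum_j|c_j|$.

Since $L^1_\lambda(\rn)$ embeds into $L^{1,q}_\lambda(\rn)$, the first sum in \eqref{split} is
controlled once we know that, for each $\mu$-atom $a$ on a cube $Q$,
\begin{equation}\label{atom}
\|(b-b_Q)Ta\|_{L^1_\lambda(\rn)}\ls1.
\end{equation}
The argument for \eqref{atom} follows the one-weight argument of \cite{LKY}. Choose
$s\in(1,1+\delta/n)$ with $\mu,\lambda\in A_s(\rn)$. For $0\le i\le k$,
$$\kappa_{2^iQ}\lambda(2^kQ)=\mu(2^iQ)\frac{\lambda(2^kQ)}{\lambda(2^iQ)}\ls2^{kns}\mu(Q).$$
Also, $|b_{2^iQ}-b_{2^{i-1}Q}|\ls\kappa_{2^iQ}$. By \eqref{rh2} with $m=1$, it follows that
\begin{equation}\label{grow}
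\lambda(2^kQ)\la|b-b_Q|^p\ra_{\lambda,2^kQ}^{1/p}\ls(k+1)2^{kns}\mu(Q).
\end{equation}

Fix an integer $k_0$ with $2^{k_0}\ge4\sqrt n$. As $p'\ge2$, we have $\lambda\in A_{p'}(\rn)$, and so
$$\|Ta\|_{L^{p'}_\lambda(\rn)}\ls\|a\|_{L^{p'}_\lambda(\rn)}\le\lambda(Q)^{1/p'}/\mu(Q).$$
The H\"older inequality and \eqref{grow} now give $\int_{2^{k_0}Q}|b-b_Q||Ta|\lambda\,dx\ls1$.
For $k>k_0$, the cancellation of $a$ gives $|Ta|\ls2^{-k(n+\delta)}/\mu(Q)$ on
$2^kQ\setminus2^{k-1}Q$. By \eqref{grow} again,
$$\int_{\rn\setminus2^{k_0}Q}|b-b_Q||Ta|\lambda\,dx
\ls\sum_{k>k_0}(k+1)2^{-k(n+\delta-ns)}\ls1.$$
This proves \eqref{atom}, and hence (i).

We now show that (i) implies (ii); one suitably chosen operator suffices. Let $e_1$ be a unit vector,
and let $\psi$ be a smooth odd function which is supported in $\{1<|x|<2\}$ and equals $1$ on the
ball $B(\frac32e_1,\frac14)$. Let $T_0$ be the principal value convolution with
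$$K_0(x):=\sum_{k\in\mathbb Z}2^{-kn}\psi(2^{-k}x).$$
This kernel is odd and satisfies the standard size and gradient bounds, so $T_0$ is a
$\delta$-Calder\'on--Zygmund operator. Let $N$ be the norm of $[b,T_0]$ from $H^1_\mu(\rn)$ into
$L^{1,q}_\lambda(\rn)$.

Fix a cube $Q$ with center $x_Q$, and a continuous $\omega\ge0$ supported in $Q$ with
$\int\omega\,dx=1$ and $\omega\ls1/|Q|$. Put $z:=\int b\omega\,dx$. For a continuous $h$ supported in
$Q$ with $|h|\le1$, let $f:=h-\omega\int h\,dx$. Then $f$ is continuous and has integral zero,
$\|f\|_{H^1_\mu(\rn)}\ls\mu(Q)$, and $\int bf\,dx=\int(b-z)h\,dx$.

For the integers $k$ with $2^k\ge8\sqrt n\,\ell(Q)$, the balls
$B_k:=B(x_Q+\frac32\,2^ke_1,\,2^{k-3})$ are disjoint from each other and from $Q$. Moreover,
$K_0(x-y)=2^{-kn}$ for $x\in B_k$ and $y\in Q$. Since $f$ has integral zero,
$$[b,T_0]f=-2^{-kn}\int_Q(b-z)h\,dy\qquad\text{almost everywhere on }B_k.$$
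These values lie in different dyadic ranges for different $k$, unless they all vanish. Also,
$\|\{2^{-kn}\lambda(B_k)\}_k\|_{\ell^q}\sim\rho_q(Q)$, because $\lambda$ is doubling. Hence
$$\rho_q(Q)\Big|\int_Q(b-z)h\,dy\Big|\ls\|[b,T_0]f\|_{L^{1,q}_\lambda(\rn)}\ls N\mu(Q).$$
Take the supremum over $h$ and use $\int_Q|b-b_Q|\,dy\le2\int_Q|b-z|\,dy$. We conclude that
$\|b\|_{\cbmo^q_{\mu,\lambda}(\rn)}\ls N$, which proves Theorem \ref{t-hardy}.
\end{proof}

\end{document}
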